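# Sharp Poisson process approximation of U-statistics in Kantorovich–Rubinstein distance

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetric function $f$, applied to the $k$-tuples of a Poisson or binomial process that lie in its domain, induces a point process $\xi$. Let $\lambda$ be the mean number of these tuples, and let $\rho$ be the mean number that must be removed to make the others disjoint. For Poisson input we show that the Kantorovich–Rubinstein distance from $\xi$ to the Poisson process with the same intensity measure lies between $c\rho/(1+\sqrt\lambda)$ and $2\rho$. The constant $c$ is absolute, the constant $2$ is optimal, and both orders are attained. For injective $f$, diffuse input and the symmetric difference as cost, the transportation distance equals $2\rho$. Binomial input is treated as well. As consequences we obtain necessary and sufficient conditions for convergence and exact rates in stochastic geometry.

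## 1. Introduction

A count of rare and weakly dependent events is nearly Poisson distributed. By the work of Chen [10] and of Arratia, Goldstein and Gordon [1], two moments bound the error. They need not describe it, since a second moment can be dominated by configurations that hardly ever occur. This paper identifies the quantity that governs the error for point processes of U-statistic type.

We work in the set-up of Decreusefond, Schulte and Thäle [11]. Let $\mu$ be a Poisson or binomial process on a space $\mathbb X$. Let $f$ be a symmetric map from a symmetric set $\mathcal D\subset\mathbb X^k$ to a space $\mathbb Y$, and put
$$\xi=\frac1{k!}\sum_{x\in\mu^k_{\neq}\cap\mathcal D}\delta_{f(x)} .$$
Write $\mathbf L$ for the intensity measure of $\xi$, $S=\xi(\mathbb Y)$ and $\lambda=\mathbf ES$. For Poisson input and a Poisson process $\zeta$ with finite intensity measure $\mathbf M$, Theorem 3.1 of [11] states that
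$$\mathbf d_{\mathbf{KR}}(\xi,\zeta)\le \mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+2\Delta,\qquad \Delta=\operatorname{Var}S-\lambda. \tag{1.1}$$
For a binomial process of $n$ points, $\Delta$ is replaced by its analogue (2.5) and $6^kk!\lambda^2/n$ is added.

Regard the $k$-sets of points of $\mu$ that lie in $\mathcal D$ as the edges of a hypergraph. Then $\Delta$ is the mean number of ordered pairs of intersecting edges. We replace it by
$$\rho=\mathbf E\,[\text{number of edges outside a maximum matching}]\le\Delta/2 .$$
For Poisson input, our main result gives
$$c\Big(\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+\frac{\rho}{1+\sqrt\lambda}\Big)\le\mathbf d_{\mathbf{KR}}(\xi,\zeta)\le \mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+2\rho ,$$
where $c>0$ depends on nothing, not even on $k$. For bounded $\lambda$ this determines the distance up to a constant factor, whatever $f$ is. For large $\lambda$ the order depends on $f$, and we determine it in the two extreme cases, where $f$ is injective or constant. Only the first moment of $S$ is assumed to be finite.

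Bobrowski, Schulte and Yogeshwaran [8] extended (1.1) to Palm couplings and stabilizing functionals. For the processes considered here their coupling bound returns (1.1). Pianoforte and Turin [15] obtained second moment bounds in a related metric, and Pianoforte and Schulte [14] obtained bounds with Stein factors for the count $S$. All of these distance estimates are upper bounds.

Lower bounds for counts go back to Barbour and Hall [2] in the independent case. Those for positively related indicators in [3, Chapter 3] involve fourth moments. Bhattacharya, Mukherjee and Mukherjee [7] characterized Poisson convergence of Bernoulli quadratic forms by two truncated moments, without rates. We know of no earlier converse to (1.1).

Our upper bound does not use Stein's method. It rests on the fact that the image under $f$ of any matching is stochastically dominated by a Poisson process with intensity measure $\mathbf L$. This is a functional relative of the inequality of van den Berg and Kesten [6] and of McDiarmid's comparison of percolation models [13]. The closest result is that of Baron and Kahn [5], who dominate the *number* of disjointly occurring increasing events in a finite product space by a sum of independent indicators. As in these papers, we replace one variable at a time. For the lower bound we insert a suitable function into the Stein identity, as in [2, 3]. We then avoid higher moments by means of the Harris inequality, somewhat as in the proof of Janson's inequality in [9].

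Section 2 fixes notation and Section 3 states the results. Sections 4 and 5 contain the key steps for the upper and the lower bound, and Section 6 completes the proofs. Applications and examples follow in Section 7.

## 2. Preliminaries

### 2.1. Distances

The spaces $\mathbb X$ and $\mathbb Y$ are locally compact, second countable and Hausdorff, and all sets and functions are measurable. For a counting measure $\omega$ on $\mathbb Y$ we write $|\omega|=\omega(\mathbb Y)$ and $\nabla_yh(\omega)=h(\omega+\delta_y)-h(\omega)$. For finite measures, $\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)=\sup_A|\mathbf L(A)-\mathbf M(A)|$.

For point processes with finite intensity measures, $\mathbf d_{\mathbf{KR}}(\xi,\zeta)$ is the supremum of $|\mathbf Eh(\xi)-\mathbf Eh(\zeta)|$ over all $h$ that are $1$-Lipschitz for $\mathrm d_{\mathrm{TV}}$; see [11, (2.6)]. Let $\mathbf d_\triangle$ be the same supremum over all $h$ with $|\nabla_yh|\le1$ for every $y$. This is the Kantorovich–Rubinstein distance for the cost $|\omega_1\triangle\omega_2|$, and
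$$\mathbf d_{\mathbf{KR}}\le\mathbf d_\triangle\le2\,\mathbf d_{\mathbf{KR}} .$$

Let $\zeta_{\mathbf L}$ be a Poisson process with intensity measure $\mathbf L$, and let $Z$ be a Poisson variable with mean $\lambda$. Put
$$w:=\mathbf d_{\mathbf W}(S,Z)=\sup_{h\in\operatorname{Lip}(1)}|\mathbf Eh(S)-\mathbf Eh(Z)| .$$
Then $w\le\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})$, with equality if $f$ is constant. By [11, Remark 3.2(iv)], $\mathbf d_{\mathbf{KR}}(\zeta_{\mathbf L},\zeta_{\mathbf M})\le\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)$. The test functions $\omega\mapsto\omega(A)$ show that $\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)\le\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf M})$. Hence the triangle inequality gives
$$\tfrac13\big(\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+w\big)\le\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf M})\le\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+\mathbf d_\triangle(\xi,\zeta_{\mathbf L}). \tag{2.1}$$

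### 2.2. Poisson and binomial input

The process $\mu$ is either a Poisson process $\eta$ with $\sigma$-finite intensity measure $\mathbf K$, or a binomial process $\beta_n=\sum_{i\le n}\delta_{X_i}$. In the second case $X_1,X_2,\ldots$ are independent with law $\mathbf K_1$, and $\mathbf K:=n\mathbf K_1$. Points at the same location count as distinct. For a tuple $z$ we write $\delta_z=\sum_i\delta_{z_i}$.

We exclude trivial cases by assuming $0<\lambda<\infty$, and we put
$$\sigma:=\lceil\sqrt\lambda\,\rceil .$$
The following notation allows us to treat both inputs together.

| | $\Lambda$ | $\mu'$ | $\varepsilon$ | $\kappa$ |
|---|---|---|---|---|
| Poisson | $\mathbf K^k/k!$ on $\mathcal D$ | $\eta$ | $0$ | $0$ |
| binomial | $\binom nk\mathbf K_1^k$ on $\mathcal D$ | $\beta_{n-k}$ | $1-\binom{n-k}k/\binom nk$ | $k^2/n$ |

Thus $\mathbf L=\Lambda\circ f^{-1}$. In the binomial case $\varepsilon$ is the probability that two independent uniform $k$-subsets of $[n]=\{1,\dots,n\}$ intersect. Hence $\varepsilon\le\kappa$.

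We use the multivariate Mecke formula and its binomial analogue [11, (2.1), (2.2)]. For $u\ge0$ symmetric in its first argument,
$$\mathbf E\sum_{z\subset\eta,\ |z|=j}u(z,\eta-\delta_z)=\frac1{j!}\int\mathbf Eu(z,\eta)\,\mathbf K^j(\mathrm dz). \tag{2.2}$$
For $\beta_n$ the right-hand side is $\binom nj\int\mathbf Eu(z,\beta_{n-j})\,\mathbf K_1^j(\mathrm dz)$.

We also use the Harris inequality [12, Theorem 20.4]: two bounded functions of a Poisson process that are both increasing, or both decreasing, have nonnegative covariance.

### 2.3. Edges and matchings

An *edge* of a configuration $\chi$ on $\mathbb X$ is a set of $k$ of its points that form a tuple in $\mathcal D$. Let $H(\chi)$ be the set of edges and $S(\chi)=|H(\chi)|$. A *matching* is a set of pairwise disjoint edges, and $\nu(\chi)$ is the largest size of a matching. We write $S=S(\mu)$, $\nu=\nu(\mu)$ and
$$\rho:=\mathbf E[S-\nu].$$

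For $x\in\mathcal D$, let $N_x(\chi)$ be the number of edges of $\chi+\delta_x$, other than $x$, that contain a point of $x$. Then $S(\chi+\delta_x)=S(\chi)+1+N_x(\chi)$. Put $S'=S(\mu')$ and $N_x'=N_x(\mu')$, and note that
$$S'\le S,\qquad\mathbf E[S-S']=\varepsilon\lambda. \tag{2.3}$$
By (2.2), every bounded $\psi$ satisfies
$$\mathbf E[S\psi(S)-\lambda\psi(S+1)]=\int\mathbf E[\psi(S'+1+N_x')-\psi(S'+1)]\,\Lambda(\mathrm dx)-\lambda\,\mathbf E[\psi(S+1)-\psi(S'+1)]. \tag{2.4}$$
Similarly, the mean number of ordered pairs of distinct intersecting edges is
$$\Delta:=\int\mathbf EN_x'\,\Lambda(\mathrm dx)=\mathbf ES^2-\lambda-(1-\varepsilon)\lambda^2. \tag{2.5}$$

We need a softer version of $S-\nu$. Let $\iota(H')$ be the number of unordered intersecting pairs in a set $H'$ of edges. For $a\in\mathbb N$ define
$$U_a(\chi):=\min_{H'\subset H(\chi)}\big\{|H(\chi)\setminus H'|+\iota(H')/a\big\},\qquad\rho_a:=\mathbf EU_a(\mu).$$
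For $a=1$, removing one edge of an intersecting pair from $H'$ does not increase the expression in braces. Hence $U_1=S-\nu$ and $\rho_1=\rho$. Also, $U_a$ is increasing in $\chi$, and $\rho_a\ge\rho/a$.

Let $H^\circ\subset H(\chi)$, and let $\deg^\circ(e)$ count the other edges of $H^\circ$ that meet $e$. The choice $H'=\{e\in H^\circ:\deg^\circ(e)<a\}$ gives
$$U_a(\chi)\le|H(\chi)\setminus H^\circ|+\sum_{e\in H^\circ}\min\{1,\deg^\circ(e)/a\}. \tag{2.6}$$

Below, $c_k$ and $C_k$ are positive constants that depend only on $k$ and may change from line to line.

## 3. Main results

### 3.1. General estimate

**Theorem 3.1.** *There is an absolute constant $c>0$ with the following property. Let $\zeta$ be a Poisson process on $\mathbb Y$ with finite intensity measure $\mathbf M$. If $\xi$ is induced by a Poisson process, then*
$$c\Big(\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+\frac\rho\sigma\Big)\le\mathbf d_{\mathbf{KR}}(\xi,\zeta)\le\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+2\rho .$$
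*If $\xi$ is induced by $\beta_n$, then*
$$c\Big(\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+\frac\rho\sigma\Big)-\frac{k^2\lambda^2}{n\sigma}\le\mathbf d_{\mathbf{KR}}(\xi,\zeta)\le\mathrm d_{\mathrm{TV}}(\mathbf L,\mathbf M)+2\rho+\frac{k^2\lambda^2}n .$$

Call $f$ *injective* if $f(x)=f(x')$ only when $x'$ is a permutation of $x$.

**Theorem 3.2.** *For both inputs, $\mathbf d_\triangle(\xi,\zeta_{\mathbf L})\le2\rho+\varepsilon\lambda^2$. If $\mathbf K$ has no atoms and $f$ is injective, then $\mathbf d_\triangle(\xi,\zeta_{\mathbf L})\ge2\rho$. In particular, for Poisson input one then has*
$$\mathbf d_\triangle(\xi,\zeta_{\mathbf L})=2\rho .$$

**Remark 3.3.** (i) The choice $H'=H(\mu)$ in $U_1$ shows that $2\rho\le\Delta$. So Theorem 3.1 contains both estimates of [11, Theorem 3.1], with $\Delta$ in place of $2\Delta$ and $k^2$ in place of $6^kk!$. Unlike $\Delta$, the quantity $\rho$ never exceeds $\lambda$.

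(ii) Section 7.3 shows that neither the constant $2$ nor the factor $1/\sigma$ can be improved. It also shows that the subtracted term in the binomial case cannot be omitted.

### 3.2. Explicit bounds

For $1\le\ell\le k-1$, $u\in\mathbb X^\ell$ and $a\in\mathbb N$, put
$$g_\ell(u):=\mathbf K^{k-\ell}(\{z:(u,z)\in\mathcal D\}),\qquad r_a:=\max_{1\le\ell\le k-1}\int\min\{g_\ell,\,g_\ell^2/a\}\,\mathrm d\mathbf K^\ell ,$$
with $r_a:=0$ if $k=1$. The quantity $r(\operatorname{dom}f)$ of [11] is $\max_\ell\int g_\ell^2\,\mathrm d\mathbf K^\ell$, so $r_1$ is a truncated version of it.

**Theorem 3.4.** *For both inputs, with $n\ge2k$ in the binomial case,*
$$c_k\,r_1\le\rho\le\frac{2^k}{k!}\,r_1 \tag{3.1}$$
*and*
$$c_k\min\{\sigma,r_\sigma\}-\frac{\kappa\lambda^2}\sigma\le\mathbf d_{\mathbf W}(S,Z)\le C_k\,r_\sigma+\frac{3\kappa\lambda^2}\sigma. \tag{3.2}$$
*For Poisson input, $\mathbf d_{\mathbf W}(S,Z)$ is comparable to $\min\{r_\sigma,\ \sigma+\mathbf E|S-\lambda|\}$, with constants depending only on $k$.*

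**Corollary 3.5.** *Fix $k$. Let $\xi_j$, $j\in\mathbb N$, be induced by Poisson processes, or by binomial processes whose sizes tend to infinity. Let $\zeta$ be a Poisson process with finite intensity measure $\mathbf M$. The following are equivalent as $j\to\infty$:*

*(a) $\mathbf d_{\mathbf{KR}}(\xi_j,\zeta)\to0$;*

*(b) $\mathrm d_{\mathrm{TV}}(\mathbf L_j,\mathbf M)\to0$ and $\xi_j(\mathbb Y)\to\zeta(\mathbb Y)$ in distribution;*

*(c) $\mathrm d_{\mathrm{TV}}(\mathbf L_j,\mathbf M)\to0$ and $r_1\to0$.*

**Remark 3.6.** (i) An upper bound of order $r_1$ can also be derived from (1.1) by first discarding all tuples with a section $g_\ell>1$. That argument gives neither the identity in Theorem 3.2 nor any lower bound.

(ii) Fix $\mathcal D$ and a Poisson input without atoms. Theorems 3.2 and 3.4 give the order of the largest and of the smallest value of $\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})$ as $f$ varies. For large $\lambda$ and an $f$ between these extremes, we locate the distance only within a factor of order $\sigma$.

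## 4. A comparison principle for matchings

For a matching $m$, write $f(m)=\sum_{e\in m}\delta_{f(e)}$.

**Proposition 4.1.** *Let $F$ be a function of finite configurations on $\mathbb Y$ with $0\le\nabla_yF\le b$ for all $y$. Then*
$$\mathbf E\max_mF(f(m))\le\mathbf EF(\zeta_{\mathbf L})+\frac b2\,\varepsilon\lambda^2 ,$$
*where the maximum runs over all matchings of $\mu$, including the empty one.*

*Proof.* We begin with binomial input. Define
$$\Psi(\chi,\omega)=\max_{m\text{ matching of }\chi}F(\omega+f(m)),\qquad G_j(\omega)=\mathbf E\Psi(\beta_j,\omega).$$
Then $\Psi$ is increasing in $\chi$, its gradient in $\omega$ lies in $[0,b]$, and $G_0=F$. Put
$$p=\mathbf K_1^k(\mathcal D),\qquad p_j=\tbinom{j-1}{k-1}p,\qquad\mathbf Q=\mathbf L/\lambda ,$$
so that $\sum_{i\le j}p_i=\binom jkp$. For $j<k$ we have $p_j=0$ and $G_j=F$.

Let $j\ge k$. We claim that
$$\Psi(\beta_j,\omega)-\Psi(\beta_{j-1},\omega)\le\sum_{I}\mathbf 1(X_I\in\mathcal D)\big[\Psi(\beta_j-\delta_{X_I},\omega+\delta_{f(X_I)})-\Psi(\beta_j-\delta_{X_I},\omega)\big],$$
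where $I$ runs over the $k$-subsets of $[j]$ that contain $j$. All summands are nonnegative. If an optimal matching of $\beta_j$ avoids $X_j$, the left-hand side vanishes. Otherwise that matching contains an edge $X_I$ with $j\in I$. In this case
$$\Psi(\beta_j,\omega)\le\Psi(\beta_j-\delta_{X_I},\omega+\delta_{f(X_I)}),\qquad\Psi(\beta_{j-1},\omega)\ge\Psi(\beta_j-\delta_{X_I},\omega),$$
which proves the claim. Taking expectations yields
$$0\le G_j(\omega)-G_{j-1}(\omega)\le p_j\int\nabla_yG_{j-k}(\omega)\,\mathbf Q(\mathrm dy)\le b\,p_j. \tag{4.1}$$
The outer inequalities in (4.1), summed over the indices $j-k+1,\dots,j-1$, give
$$\nabla_yG_{j-k}\le\nabla_yG_{j-1}+b\sum_{j-k<i<j}p_i. \tag{4.2}$$

Let $\pi_1,\dots,\pi_n$ be independent Poisson processes with intensity measures $p_j\mathbf Q$. Keeping only one point of $\pi_j$ and using $1-e^{-p_j}\ge p_j-p_j^2/2$, we find
$$\mathbf EG_{j-1}(\omega+\pi_j)\ge G_{j-1}(\omega)+p_j\int\nabla_yG_{j-1}(\omega)\,\mathbf Q(\mathrm dy)-\frac b2p_j^2 .$$
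Together with (4.1) and (4.2), this shows that for every $\omega$,
$$G_j(\omega)\le\mathbf EG_{j-1}(\omega+\pi_j)+\frac b2\Big(p_j^2+2p_j\sum_{j-k<i<j}p_i\Big).$$
Since $\pi_1+\dots+\pi_n$ has the law of $\zeta_{\mathbf L}$, iteration leads to
$$G_n(0)\le\mathbf EF(\zeta_{\mathbf L})+\frac b2\sum_{i,j\le n,\ |i-j|<k}p_ip_j .$$

To evaluate the sum, note that $p_j\sum_{i\le j-k}p_i=p^2\binom{j-1}{k-1}\binom{j-k}k$. This is $p^2$ times the number of ordered pairs $(I,I')$ of disjoint $k$-subsets of $[j]$ with $j\in I$. Therefore
$$\sum_{|i-j|\ge k}p_ip_j=p^2\tbinom nk\tbinom{n-k}k=(1-\varepsilon)\lambda^2 ,$$
and the binomial case follows.

Next consider Poisson input with $\mathbf K(\mathbb X)<\infty$. Add to $\mathbb X$ a point $\partial$ that occurs in no tuple of $\mathcal D$. Apply the binomial case to $n$ points with law $\mathbf K/n+(1-\mathbf K(\mathbb X)/n)\delta_\partial$. The induced intensity measure is at most $\mathbf L$, and the error term is at most $bk^2\lambda^2/(2n)$. The points that fall in $\mathbb X$ are independent with law $\mathbf K/\mathbf K(\mathbb X)$, and their number converges in distribution to $\eta(\mathbb X)$. As $\Psi(\cdot,0)\ge F(0)$, Fatou's lemma gives the assertion.

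For $\sigma$-finite $\mathbf K$, restrict $\eta$ to sets of finite measure that increase to $\mathbb X$, and use monotone convergence. ∎

## 5. Overlaps in typical configurations

The identity (2.4) detects an overlap only when $S'$ is near $\lambda$. The next lemma shows that enough overlaps occur there.

**Lemma 5.1.** *Let the input be a Poisson process $\eta$, and let $a\in\mathbb N$. Suppose that $s_-\le s_+$ and $0\le m_-\le m_+\le\infty$ are such that the event*
$$\mathcal G_0=\{s_-\le S\le s_+,\ m_-\le\eta(\mathbb X)\le m_+\}$$
*has probability at least $7/8$. Put $\mathcal G=\{s_-\le S\le s_++a,\ m_-\le\eta(\mathbb X)\le m_++k\}$. Then*
$$\int\mathbf E\big[\min\{1,N_x(\eta)/a\}\,\mathbf 1_{\mathcal G}\big]\,\Lambda(\mathrm dx)\ge\frac{\rho_a}8 .$$

*Proof.* Call $x\in\mathcal D$ *heavy* if $\mathbf P(N_x(\eta)\ge a)\ge1/4$, and *light* otherwise. This classification is deterministic. For heavy $x$ the integrand is at least $1/4-1/8=1/8$.

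Now fix a light $x$. Let $N_x^\circ$ be the number of light edges among those counted by $N_x$. It is an increasing function of $\eta$, and it is almost surely finite for $\Lambda$-almost every $x$. Put
$$W=\min\{1,N_x^\circ(\eta)/a\}=\frac{N_x^\circ(\eta)}{\max\{a,N_x^\circ(\eta)\}} .$$
Every edge counted by $N_x^\circ(\eta)$ has the form $(x_I,z)$, where $\varnothing\ne I\subsetneq[k]$ and $z$ consists of $k-|I|$ points of $\eta$. So (2.2) gives, for every set $\mathcal A$ of configurations,
$$\mathbf E[W\mathbf 1(\eta\in\mathcal A)]=\sum_{\varnothing\ne I\subsetneq[k]}\frac1{(k-|I|)!}\int_{\{z:\,(x_I,z)\text{ light}\}}\mathbf E\bigg[\frac{\mathbf 1(\eta+\delta_z\in\mathcal A)}{\max\{a,N_x^\circ(\eta+\delta_z)\}}\bigg]\,\mathbf K^{k-|I|}(\mathrm dz). \tag{5.1}$$

Take $\mathcal A=\{\chi:S(\chi)\le s_++a,\ \chi(\mathbb X)\le m_++k\}$. If $y=(x_I,z)$ is light, then $S(\eta+\delta_z)\le S(\eta)+N_y(\eta)$. Therefore
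$$\mathbf P(\eta+\delta_z\in\mathcal A)\ge\mathbf P(\mathcal G_0\cap\{N_y(\eta)<a\})\ge\tfrac78-\tfrac14=\tfrac58 .$$
In (5.1), the indicator and the reciprocal of the denominator are both decreasing in $\eta$. We apply the Harris inequality, and then (5.1) with $\mathcal A$ replaced by the set of all configurations. This gives
$$\mathbf E[W\mathbf 1(\eta\in\mathcal A)]\ge\tfrac58\,\mathbf EW .$$

The event $\mathcal B=\{S<s_-\}\cup\{\eta(\mathbb X)<m_-\}$ is decreasing and has probability at most $1/8$. Since $W$ is increasing, the Harris inequality also gives $\mathbf E[W\mathbf 1_{\mathcal B}]\le\frac18\mathbf EW$. As $\mathcal G=\{\eta\in\mathcal A\}\setminus\mathcal B$, we conclude that $\mathbf E[W\mathbf 1_{\mathcal G}]\ge\frac12\mathbf EW$.

The integral in the lemma is thus at least
$$\frac18\,\Lambda(\{x\text{ heavy}\})+\frac12\int_{\{x\text{ light}\}}\mathbf E\min\{1,N_x^\circ(\eta)/a\}\,\Lambda(\mathrm dx).$$
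By (2.2), and by (2.6) with $H^\circ$ the set of light edges, this is at least $\rho_a/8$. ∎

We also need an elementary estimate, valid for both inputs. Since $\mathbf E|S-1|=\lambda-1+2\mathbf P(S=0)$ and $\mathbf P(S\ge1)\le\mathbf E\nu=\lambda-\rho$,
$$w\ge\mathbf E|S-1|-\mathbf E|Z-1|=2\big(1-e^{-\lambda}-\mathbf P(S\ge1)\big)\ge2\rho-\lambda^2. \tag{5.2}$$

**Proposition 5.2.** *There is an absolute constant $C\ge1$ such that, for both inputs,*
$$\min\{\sigma,\rho_\sigma\}\le C\,(w+\kappa\lambda^2/\sigma).$$

*Proof.* We may assume that $w\le\sigma$. Then
$$\mathbf E|S-\lambda|\le\mathbf E|Z-\lambda|+w\le2\sigma. \tag{5.3}$$

*Step 1: a test function.* Let $\psi(s)=\arctan((s-\lambda)/\sigma)$ and
$$h(s)=s\psi(s)-\lambda\psi(s+1)=(s-\lambda)\psi(s)-\lambda\big(\psi(s+1)-\psi(s)\big).$$
The first term on the right has Lipschitz constant $\pi/2$. The second has Lipschitz constant at most $\lambda\|\psi''\|_\infty\le\lambda/\sigma^2\le1$. Since $\mathbf Eh(Z)=0$, it follows that $\mathbf Eh(S)\le3w$.

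The function $\psi$ is increasing and $\psi'\le1/\sigma$. Moreover, $\psi'(s)\ge1/(1297\sigma)$ for $|s-\lambda|\le36\sigma$. Hence (2.3) and (2.4) give
$$\Phi:=\int\mathbf E\big[\min\{1,N_x'/\sigma\}\,\mathbf 1(|S'-\lambda|\le34\sigma)\big]\,\Lambda(\mathrm dx)\le1297\,(3w+\kappa\lambda^2/\sigma). \tag{5.4}$$

*Step 2: Poisson input.* By (5.3) and Markov's inequality, Lemma 5.1 applies with $s_\pm=\lambda\pm16\sigma$, $m_-=0$, $m_+=\infty$ and $a=\sigma$. It gives $\Phi\ge\rho_\sigma/8$, and (5.4) settles this case.

*Step 3: binomial input with $k\sigma/\sqrt n>10^{-4}$.* Here $1<10^8\kappa\sigma^2$. If $\lambda>1$, then $\sigma^2\le4\lambda$, so that
$$\sigma\le16\lambda^2/\sigma^3\le16\cdot10^8\kappa\lambda^2/\sigma .$$
If $\lambda\le1$, then $\sigma=1$, and (5.2) gives $2\rho_\sigma\le w+10^8\kappa\lambda^2$.

*Step 4: binomial input with $k\sigma/\sqrt n\le10^{-4}$.* Put $t=n+8\sqrt n$ and $n'=\lfloor n+16\sqrt n\rfloor$. Let $J$ be a Poisson variable with mean $t$, independent of $(X_i)$. Then $\eta:=\beta_J$ is a Poisson process with intensity measure $t\mathbf K_1$. Its measure in the table of Section 2.2 is
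$$\frac{t^k}{n(n-1)\cdots(n-k+1)}\,\Lambda\le e^{18k/\sqrt n}\Lambda\le2\Lambda .$$

Chebyshev's inequality gives $\mathbf P(J\notin[n,n'])\le1/32$. Also,
$$\mathbf E[S(\beta_{n'})-S(\beta_n)]=\lambda\Big(\tbinom{n'}k\big/\tbinom nk-1\Big)\le\sigma^2\big(e^{32k/\sqrt n}-1\big)\le\sigma .$$
On the event $n\le J\le n'$ we have $S(\beta_n)\le S(\eta)\le S(\beta_{n'})$. By (5.3) and Markov's inequality,
$$\mathbf P\big(|S(\eta)-\lambda|\le32\sigma,\ n\le J\le n'\big)\ge1-\tfrac1{32}-\tfrac3{32}=\tfrac78 .$$
Since $U_\sigma$ is increasing, $\mathbf EU_\sigma(\eta)\ge\mathbf P(J\ge n)\rho_\sigma\ge\frac78\rho_\sigma$. Lemma 5.1, applied to $\eta$, now yields
$$\int\mathbf E\big[\min\{1,N_x(\eta)/\sigma\}\,\mathbf 1_{\mathcal G'}\big]\,\Lambda(\mathrm dx)\ge\frac7{128}\,\rho_\sigma, \tag{5.5}$$
where $\mathcal G'=\{|S(\eta)-\lambda|\le33\sigma,\ n\le J\le n+17\sqrt n\}$.

Condition on $\eta$, and suppose that $\mathcal G'$ occurs. By exchangeability, $\beta_{n-k}$ is a uniformly chosen set of $n-k$ points of $\eta$. A given set of at most $k$ points of $\eta$ fails to lie in it with probability at most $q=18k/\sqrt n$.

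As $S(\eta)\le34\sigma^2$, the conditional mean of $S(\eta)-S'$ is at most $34\sigma^2q\le\sigma/4$. So $S(\eta)-S'>\sigma$ has conditional probability at most $1/4$. Likewise, $N_x'<N_x(\eta)/2$ has conditional probability at most $2q\le1/4$. Thus, with conditional probability at least $1/2$,
$$|S'-\lambda|\le34\sigma\quad\text{and}\quad N_x'\ge N_x(\eta)/2 .$$
It follows that $\Phi$ is at least a quarter of the left-hand side of (5.5). Together with (5.4), this completes the proof. ∎

## 6. Proofs of the main results

*Proof of Theorem 3.2.* Let $|\nabla_yh|\le1$ for all $y$, and put $F(\omega)=h(\omega)+|\omega|$. Then $0\le\nabla_yF\le2$. If $m$ is a maximum matching of $\mu$, then
$$h(\xi)\le h(f(m))+S-\nu=F(f(m))+S-2\nu .$$
By Proposition 4.1,
$$\mathbf Eh(\xi)\le\mathbf Eh(\zeta_{\mathbf L})+\lambda+\varepsilon\lambda^2+\lambda-2\mathbf E\nu=\mathbf Eh(\zeta_{\mathbf L})+2\rho+\varepsilon\lambda^2 .$$
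The same holds for $-h$, which proves the upper bound.

Now let $f$ be injective and let $\mathbf K$ have no atoms. Let $\nu^*(\omega)$ be the largest number of points of $\omega$ in $f(\mathcal D)$ such that no two of their preimage tuples share an entry. This function is measurable, because finite-to-one Borel maps send Borel sets to Borel sets by the Lusin–Novikov theorem. Since $\nabla_y\nu^*\in\{0,1\}$, the function $h(\omega)=|\omega|-2\nu^*(\omega)$ satisfies $|\nabla_yh|\le1$.

The points of $\mu$ have distinct locations, so $\nu^*(\xi)=\nu$ almost surely. On the other hand, $\zeta_{\mathbf L}$ is the image under $f$ of a Poisson process with intensity measure $\Lambda$. Almost surely no two tuples of that process share an entry, so $\nu^*(\zeta_{\mathbf L})=|\zeta_{\mathbf L}|$. Therefore
$$\mathbf Eh(\xi)-\mathbf Eh(\zeta_{\mathbf L})=(\lambda-2\mathbf E\nu)+\lambda=2\rho .\qquad∎$$

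*Proof of Theorem 3.1.* The upper bounds follow from (2.1), Theorem 3.2 and $\varepsilon\le\kappa$. Since $\rho\le\lambda\le\sigma^2$ and $\rho_\sigma\ge\rho/\sigma$, Proposition 5.2 gives
$$w\ge\frac{\rho}{C\sigma}-\frac{\kappa\lambda^2}\sigma .$$
Inserting this into (2.1) proves the lower bounds with $c=1/(3C)$. ∎

We prepare the proof of Theorem 3.4 with a lemma. Put $\tau_a=\int\mathbf E\min\{1,N_x'/a\}\,\Lambda(\mathrm dx)$.

**Lemma 6.1.** *For $a\in\mathbb N$,*
$$c_k\,r_a\le\rho_a\le\tau_a\le\frac{2^k}{k!}\,r_a .$$
*In the binomial case, the first inequality is asserted for $n\ge2k$.*

*Proof.* For $k=1$ all terms vanish, so let $k\ge2$. The middle inequality follows from (2.6) with $H^\circ=H(\mu)$ and from (2.2). Next, $\mathbf EN_x'\le\sum_{\varnothing\ne I\subsetneq[k]}g_{|I|}(x_I)$ and $\Lambda\le\mathbf K^k/k!$. Hence
$$\tau_a\le\frac1{k!}\sum_{\varnothing\ne I\subsetneq[k]}\int_{\mathcal D}\min\{1,g_{|I|}(x_I)/a\}\,\mathbf K^k(\mathrm dx)\le\frac{2^k}{k!}\,r_a .$$

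For the first inequality fix $1\le\ell\le k-1$. Define the increasing convex function $\phi(j)=\sum_{i=0}^{j-1}\min\{1,i/a\}$ on $\mathbb N_0$. It satisfies $\phi(j)\le j-i+\binom i2/a$ for $0\le i\le j$.

For a set $T$ of $\ell$ points of $\mu$, let $V_T$ be the number of edges containing $T$. Take $H'$ optimal for $U_a(\mu)$, and apply the last inequality with $j=V_T$ and $i$ the number of edges of $H'$ containing $T$. Each edge contains $\binom k\ell$ such sets $T$, and an intersecting pair of edges has at most $\binom k\ell$ of them in common. Thus
$$\sum_T\phi(V_T)\le\tbinom k\ell\,U_a(\mu).$$
By (2.2), it follows that
$$\rho_a\ge c_k\int\mathbf E\phi(V(u))\,\mathbf K^\ell(\mathrm du).$$
Here $V(u)$ counts the $(k-\ell)$-sets $z$ of points of $\eta$, or of $\beta_{n-\ell}$, with $(u,z)\in\mathcal D$. Its mean $v$ is finite for almost every $u$ and satisfies $v\ge c_kg_\ell(u)$. So it suffices to show, for $V=V(u)$, that
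$$\mathbf E\phi(V)\ge c_k\min\{v,v^2/a\}. \tag{6.1}$$

If $v\ge2$, put $j=\lfloor v\rfloor$. Jensen's inequality gives
$$\mathbf E\phi(V)\ge\phi(j)\ge\frac{j(j-1)}{2\max\{a,j\}}\ge\frac19\min\{v,v^2/a\}.$$

If $v<2$, we use $\phi(V)\ge(V-1)^+/a$ and $\mathbf E(V-1)^+=v-\mathbf P(V\ge1)$. When $\mathbf P(V\ge1)\le v/2$, this mean is at least $v/2\ge v^2/4$.

Otherwise, split the points at random into two independent parts. For $\eta$ toss a fair coin for each point. For $\beta_{n-\ell}$ choose two disjoint blocks of $\lfloor(n-\ell)/2\rfloor\ge k-\ell$ points. A given $(k-\ell)$-set lies in a given part with probability at least $c_k$. So each part contains a set counted by $V$ with probability at least $c_kv/2$. By independence,
$$\mathbf E(V-1)^+\ge\mathbf P(V\ge2)\ge c_k^2v^2/4 .$$
This proves (6.1). ∎

*Proof of Theorem 3.4.* Lemma 6.1 with $a=1$ is (3.1). With $a=\sigma$ and Proposition 5.2, it gives the lower bound in (3.2).

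For the upper bound we use the Stein factors of Barbour and Xia [4, Theorem 1.1]. For $h\in\operatorname{Lip}(1)$, the equation $\lambda\psi(s+1)-s\psi(s)=h(s)-\mathbf Eh(Z)$ on $\mathbb N_0$ has a solution with
$$|\psi(s)|\le1,\qquad|\psi(s+1)-\psi(s)|\le\min\{1,1.1437/\sqrt\lambda\}\le3/\sigma\qquad(s\ge1).$$
Then (2.3) and (2.4) give $w\le3\tau_\sigma+3\varepsilon\lambda^2/\sigma$, and Lemma 6.1 applies.

The last assertion is contained in (3.2) if $r_\sigma\le\sigma$. If $r_\sigma>\sigma$, then $c_k\sigma\le w\le C_kr_\sigma$. Since $\big|w-\mathbf E|S-\lambda|\big|\le\mathbf E|Z-\lambda|\le\sigma$, the distance $w$ is then comparable to $\sigma+\mathbf E|S-\lambda|$, and the assertion follows. ∎

*Proof of Corollary 3.5.* By (2.1), (a) implies (b). Under (b), the counts converge in distribution and their means converge, so $w\to0$ and $\sigma$ stays bounded. Then (3.2) gives $r_1\le\sigma r_\sigma\to0$, which is (c). Finally, (c) implies (a) by Theorem 3.1 and (3.1). ∎

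## 7. Applications

### 7.1. A limit to the rate of convergence

Let $k\ge2$, and suppose that $\mathcal D\subset A^k$ with $t:=\mathbf K(A)<\infty$. We have $\int_Ag_1\,\mathrm d\mathbf K\ge\lambda$. Moreover, $\min\{s,s^2\}\ge s^2/(1+s)$, and the right-hand side is convex and increasing for $s\ge0$. Jensen's inequality gives
$$r_1\ge\frac{\lambda^2}{t+\lambda}. \tag{7.1}$$
Theorems 3.1 and 3.4 now imply the following.

**Corollary 7.1.** *Under these assumptions and for Poisson input, every $f$ and every Poisson process $\zeta$ with finite intensity measure satisfy*
$$\mathbf d_{\mathbf{KR}}(\xi,\zeta)\ge\frac{c_k\lambda^2}{\sigma(t+\lambda)} .$$

For example, in [11, Section 7.5] the midpoints of close pairs in a Poisson flat process of intensity $t$ are approximated at rate $O(t^{-1})$. There $\lambda>0$ does not depend on $t$. All flats involved meet a fixed ball, and the set of such flats has measure of order $t$. By Corollary 7.1, the rate $t^{-1}$ is exact.

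For binomial input, (7.1) holds with $t=n$. Combining it with the trivial bound $\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})\le2\lambda$ gives
$$\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})\le2\rho+k^2\min\{\lambda,\lambda^2/n\}\le C_kr_1 .$$
So for $k\ge2$ the explicit upper bound needs no separate binomial term.

### 7.2. Balls with heavy-tailed radii

Let $\mathbb T^d$ be the unit torus, $1<\alpha<2$ and $t\ge2$. Consider a Poisson process on $\mathbb T^d\times[1,\infty)$ with intensity measure $t\,\mathrm dx\,\alpha v^{-\alpha-1}\mathrm dv$. The point $(x,v)$ represents the ball with centre $x$ and radius $(v/t^2)^{1/d}$. Let $\mathcal D$ consist of the pairs of intersecting balls, and let $f$ be arbitrary.

**Corollary 7.2.** *In this model $\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})\asymp t^{1-\alpha}$, with constants depending only on $d$ and $\alpha$.*

*Proof.* The marks have finite mean and are at least $1$, so
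$$g_1(x,v)\asymp t\int_1^\infty\min\{1,(v+v')/t^2\}\,(v')^{-\alpha-1}\,\mathrm dv'\asymp\min\{t,v/t\}.$$
Hence $\lambda\asymp1$ and
$$r_1\asymp t\int_1^t\frac{v^2}{t^2}\,v^{-\alpha-1}\,\mathrm dv+t\int_t^\infty\min\{t,v/t\}\,v^{-\alpha-1}\,\mathrm dv\asymp t^{1-\alpha}.$$
Now apply Theorem 3.1 and (3.1). ∎

In contrast, $\Delta=\int g_1^2\,\mathrm d\mathbf K\asymp t^{3-2\alpha}$. So (1.1) has the wrong order for every $\alpha\in(1,2)$, and it does not tend to zero for $\alpha\le3/2$.

### 7.3. Sharpness of Theorem 3.1

In the following examples $\mathbf M=\mathbf L$.

**Example 7.3 (the constant 2).** For Poisson input, (5.2) and Theorem 3.1 show that every $f$ satisfies
$$2\rho-\lambda^2\le\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})\le2\rho .$$
Take $k\ge2$, $\mathcal D=\mathbb X^k$ and $\mathbf K(\mathbb X)=t\to0$. Then $\rho\ge\mathbf P(\eta(\mathbb X)=k+1)$, which is of order $t^{k+1}$, while $\lambda^2=O(t^{2k})$. Hence $\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})/\rho\to2$.

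**Example 7.4 (the factor $1/\sigma$).** Take Poisson input, $k\ge2$ and a constant $f$. Let $\mathcal D=\bigcup_{i\le j}A_i^k$ for disjoint sets $A_i$ with $\mathbf K(A_i)=1$. Then $\lambda=j/k!$ can be arbitrarily large. Since all $g_\ell\le1$, we have $r_\sigma=r_1/\sigma$. By Theorem 3.4, $\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})=w\le C_k\rho/\sigma$.

**Example 7.5 (the binomial correction).** Take $n\ge4$ uniform points in $[0,1]$, $k=2$ and a constant $f$. Put $p=1/\binom n2$ and
$$\mathcal D=\{(x,y):Rxy\bmod1\le p\}.$$
Every nontrivial integer combination of the products $X_iX_j$, $i<j$, has a density. By the Riemann–Lebesgue lemma and Weyl's criterion, the variables $RX_iX_j\bmod1$ converge jointly to independent uniform variables as $R\to\infty$.

So $\lambda\to1$, and $S$ converges in distribution to a binomial variable with parameters $\binom n2$ and $p$. Theorem 3.1 with $k=1$ bounds the Wasserstein distance of that variable from a Poisson variable with mean $1$ by $p$. For large $R$ we therefore have $\mathbf d_{\mathbf{KR}}(\xi,\zeta_{\mathbf L})=w\le2p=O(n^{-2})$. However, (3.1) and (7.1) show that $\rho/\sigma$ is at least a constant multiple of $1/n$. Thus the subtracted term in Theorem 3.1 cannot be omitted.

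## References

[1] Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: the Chen–Stein method. *Ann. Probab.* **17** 9–25.

[2] Barbour, A. D. and Hall, P. (1984). On the rate of Poisson convergence. *Math. Proc. Cambridge Philos. Soc.* **95** 473–480.

[3] Barbour, A. D., Holst, L. and Janson, S. (1992). *Poisson Approximation.* Oxford Univ. Press.

[4] Barbour, A. D. and Xia, A. (2006). On Stein's factors for Poisson approximation in Wasserstein distance. *Bernoulli* **12** 943–954.

[5] Baron, J. D. and Kahn, J. (2019). A natural extension of the BK inequality. arXiv:1905.02883.

[6] van den Berg, J. and Kesten, H. (1985). Inequalities with applications to percolation and reliability. *J. Appl. Probab.* **22** 556–569.

[7] Bhattacharya, B. B., Mukherjee, S. and Mukherjee, S. (2019). Asymptotic distribution of Bernoulli quadratic forms. arXiv:1912.12276.

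[8] Bobrowski, O., Schulte, M. and Yogeshwaran, D. (2021). Poisson process approximation under stabilization and Palm coupling. arXiv:2104.13261.

[9] Boppana, R. and Spencer, J. (1989). A useful elementary correlation inequality. *J. Combin. Theory Ser. A* **50** 305–307.

[10] Chen, L. H. Y. (1975). Poisson approximation for dependent trials. *Ann. Probab.* **3** 534–545.

[11] Decreusefond, L., Schulte, M. and Thäle, C. (2016). Functional Poisson approximation in Kantorovich–Rubinstein distance with applications to U-statistics and stochastic geometry. *Ann. Probab.* **44** 2147–2197.

[12] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process.* Cambridge Univ. Press.

[13] McDiarmid, C. (1981). General percolation and random graphs. *Adv. in Appl. Probab.* **13** 40–60.

[14] Pianoforte, F. and Schulte, M. (2021). Poisson approximation with applications to stochastic geometry. arXiv:2104.02528.

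[15] Pianoforte, F. and Turin, R. (2021). Multivariate Poisson and Poisson process approximations with applications to Bernoulli sums and U-statistics. arXiv:2105.01599.
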